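\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\HF}{\widehat{\mathit{HF}}}
\newcommand{\HFK}{\widehat{\mathit{HFK}}}
\newcommand{\Ah}{\widehat{A}}
\newcommand{\Bh}{\widehat{B}}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\PD}{PD}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{question}{Question}

\title[Integer framed splices and connected sums]{Integer Framed Splices and Surgery on Connected Sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hanselman determined when the splice of two integer framed knot complements is an $L$-space. We give a short proof of his theorem that uses neither bordered Floer homology nor immersed curves. The splice is a surgery on a connected sum of knots. By comparing the ranks of three differentials on knot Floer homology, we show that such a surgery can be an $L$-space only if one of the summands is Floer simple.
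\end{abstract}

\maketitle

\section{Introduction}

A rational homology sphere $Y$ is an \emph{$L$-space} if $\dim\HF(Y)=|H_1(Y;\Z)|$. Here and throughout, Floer homology has coefficients in $\F=\Z_2$. This paper concerns the $L$-spaces that can be built from two knot complements.

For $i=1,2$, let $K_i$ be an oriented knot in an integer homology sphere $Y_i$, with exterior $X_i$, meridian $\mu_i$ and Seifert longitude $\lambda_i$. For integers $n_1$ and $n_2$, the \emph{splice} $Y(n_1,n_2)=Y(K_1^{[n_1]},K_2^{[n_2]})$ is the union of $X_1$ and $X_2$ under the identifications
\begin{equation}\label{eq:gluing}
\mu_1=\lambda_2+n_2\mu_2,\qquad \lambda_1+n_1\mu_1=\mu_2 .
\end{equation}
Its first homology has order $|n_1n_2-1|$ when $n_1n_2\neq1$. Hedden and Levine \cite{HL1} showed that $Y(0,0)$ is not an $L$-space when the $Y_i$ are $L$-spaces and the $K_i$ are nontrivial. Hanselman settled the question for all framings.

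\begin{thm}[{\cite[Theorem 2]{Han}}]\label{thm:main}
Let $K_1$ and $K_2$ be nontrivial knots in $L$-space integer homology spheres. Then $Y(n_1,n_2)$ is an $L$-space exactly when the following three conditions are met:
\begin{itemize}
\item both knots are $L$-space knots;
\item for each $i$, $n_i\ge 2\tau(K_i)$ if $\tau(K_i)>0$, and $n_i\le 2\tau(K_i)$ if $\tau(K_i)<0$;
\item if $\tau(K_1)$ and $\tau(K_2)$ have the same sign, then $(n_1,n_2)\ne(2\tau(K_1),2\tau(K_2))$.
\end{itemize}
\end{thm}

The proof in \cite{Han} locates special generators in the bordered invariants of the $X_i$ and analyzes box tensor products case by case. Gluing theorems for pieces with simple Floer homology were then proved by Hanselman and Watson \cite{HW} and by Rasmussen and Rasmussen \cite{RR}. Theorem \ref{thm:main} is now most quickly deduced from the $L$-space gluing theorem of Hanselman, Rasmussen and Watson \cite[Theorem 1.14]{HRW}. That theorem rests on bordered Floer homology, a classification of extendable type $D$ structures by immersed curves with local systems, and a pairing theorem for these curves.

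Our proof uses none of these results. Its inputs are the K\"unneth formula, the mapping cone formula, the surgery exact triangle, genus detection, and the basic properties of $L$-space knots. Call a knot $J$ in a rational homology sphere $Z$ \emph{Floer simple} if $\dim\HFK(J)=\dim\HF(Z)$; we do not require $Z$ to be an $L$-space. The main step is the following.

\begin{thm}\label{thm:sum}
Let $J_1$ and $J_2$ be knots in rational homology spheres. If surgery along some longitude of $J_1\# J_2$ is an $L$-space, then $J_1$ or $J_2$ is Floer simple.
\end{thm}

For knots in $S^3$ this is Krcatovich's theorem that $L$-space knots are prime \cite{Krc}. To prove it, we consider the kernel of $U+V$ on the homology of the knot complex over $\F[U,V]/(UV)$. This kernel survives in the mapping cone, so an $L$-space surgery confines it to one $\Z_2$ grading. Its graded dimension is a signed sum of the ranks of three differentials, and can therefore be computed for a tensor product. The resulting identity \eqref{eq:key} is the new ingredient of this paper.

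Every slope on the splicing torus presents $Y(n_1,n_2)$ as a surgery on a connected sum. The \emph{only if} direction of Theorem \ref{thm:main} comes from applying Theorem \ref{thm:sum} to three such slopes. The \emph{if} direction comes from one inequality, which collapses the mapping cone to a single term.

Several ideas are borrowed. Obstructing $L$-space splices with the $\Z_2$ grading is the strategy of \cite{Han}. The surgery description of a splice is well known. It is combined with the mapping cone in \cite{OSrat} and in \cite{RR}, to which our \emph{if} direction is close, and with exact triangles in Baldwin and Sivek's treatment of $Y(0,0)$ \cite{BS}. Hedden and Levine \cite[Section 1.2]{HL2} proposed computing the Floer homology of splices in this way, and noted that the obstacle is to determine the flip map in the cone. Our argument does not depend on what that map is. Finally, Proposition \ref{prop:dual} on dual knots goes back to Hedden \cite{Hed}, Rasmussen \cite{Ras} and Eftekhary \cite{Eft}; we include a proof.

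\section{Background}

\subsection{Knot Floer homology}

Let $J$ be an oriented knot in a rational homology sphere $Z$. We regard its knot Floer complex \cite{OSrat} as a free complex over $\F[U,V]$, with one variable for each basepoint. We use a reduced model, so the underlying module is $\HFK(J)\otimes\F[U,V]$ and
\[
\partial=U\Phi+V\Psi+(\text{terms of degree at least two in $U$ and $V$})
\]
for endomorphisms $\Phi$ and $\Psi$ of $\HFK(J)$. These are the basepoint maps of \cite{Sar}. The quadratic part of the equation $\partial^2=0$ says that
\begin{equation}\label{eq:commute}
\Phi^2=\Psi^2=0,\qquad \Phi\Psi=\Psi\Phi .
\end{equation}
Let $C(J)$ be the complex over $\cR=\F[U,V]/(UV)$ obtained by setting $UV=0$. We use the following standard facts.

\begin{itemize}
\item[(K1)] $C(J)$ is a sum of complexes $C(J,\s)$ indexed by the spin$^c$ structures on $Z$. Each has an Alexander grading $A$, with values in a coset $A(\s)\in\Q/\Z$. It is preserved by $\partial$, lowered by one by $U$, and raised by one by $V$. Each also has a $\Z_2$ grading, or \emph{parity}, for which $\partial$ is odd and $U$ and $V$ are even. We normalize parities so that $\HFK(J,\s)$ and $\HF(Z,\s)$ have Euler characteristic $1$.

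\item[(K2)] In each Alexander grading in $A(\s)$, the homology of $V^{-1}C(J,\s)$ is $\HF(Z,\s)$, and the homology of $U^{-1}C(J,\s)$ is $\HF(Z,\s+\PD[J])$.

\item[(K3)] We may take $C(J_1\#J_2)=C(J_1)\otimes_\cR C(J_2)$, compatibly with the splittings and gradings \cite[Theorem 5.1]{OSrat}.
\end{itemize}
Inverting one variable of $\cR$ kills the other. Hence (K2) shows that $J$ is Floer simple if and only if the differential of $C(J)$ is zero.

Now let $K$ be a knot of genus $g\ge1$ in an integer homology sphere, and let $n\ne0$ be an integer. The \emph{dual knot} $K^*$ in the $n$-surgery on $K$ is the core of the surgery solid torus, oriented so that its meridian is $\lambda_K+n\mu_K$. Genus detection (\cite[Theorem 1.1]{Ni}, in the form \cite[Theorem 2.2]{NW}) gives:
\begin{itemize}
\item[(K4)] The extreme Alexander gradings of $\HFK(K)$ are $\pm g$. The extreme Alexander gradings of $\HFK(K^*)$ differ by $1+(2g-1)/|n|$.
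\end{itemize}

\subsection{The mapping cone formula}

Let $J\subset Z$ have meridian $\mu$. The \emph{slope} of a longitude $\lambda$ is the rational number $\sigma$ with $[\lambda]=\sigma[\mu]$ in $H_1(Z\setminus J;\Q)$. The surgery $Z_\lambda(J)$ is a rational homology sphere if and only if $\sigma\neq0$. Reversing the orientation of $Z$ negates $\sigma$ and preserves the dimensions of $\HF$ and $\HFK$, so we only need positive slopes.

Consider the pairs $\xi=(\s,s)$ with $s\in A(\s)$. Let $\Ah_\xi$ and $\Bh_\xi$ be the parts of $C(J,\s)$ and $V^{-1}C(J,\s)$ in Alexander grading $s$. These are the complexes usually written $C\{\max(i,j-s)=0\}$ and $C\{i=0\}$; for the description by localization, compare \cite{Zem}. Each generator of $\HFK(J,\s)$ contributes one generator of the same parity to $\Ah_\xi$ and one to $\Bh_\xi$. Thus both complexes have dimension $\dim\HFK(J,\s)$ and Euler characteristic $1$.

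\begin{thm}[{\cite[Theorem 6.1]{OSrat}; see also \cite[Theorem 1.1]{HL2}}]\label{thm:cone}
Let $\lambda$ have slope $\sigma>0$. The pairs $\xi$ are partitioned into sequences $\xi_l=(\s_l,s_l)$, $l\in\Z$, with
\[
\s_{l+1}=\s_l+\PD[J],\qquad s_{l+1}=s_l+\sigma,
\]
one sequence for each spin$^c$ structure $\mathfrak t$ on $Z_\lambda(J)$. Write $\Ah_l=\Ah_{\xi_l}$ and $\Bh_l=\Bh_{\xi_l}$. For all $p\ll0\ll q$, the group $\HF(Z_\lambda(J),\mathfrak t)$ is the homology of the mapping cone of
\[
D=\sum_{l=p+1}^{q}v_l+\sum_{l=p}^{q-1}h_l\colon\ \bigoplus_{l=p}^{q}\Ah_l\longrightarrow\bigoplus_{l=p+1}^{q}\Bh_l .
\]
Here $v_l\colon\Ah_l\to\Bh_l$ is the localization map inverting $V$, and $h_l\colon\Ah_l\to\Bh_{l+1}$ is the localization map inverting $U$, followed by a homogeneous homotopy equivalence (the flip map).
\end{thm}

The flip map is an equivalence between complexes of Euler characteristic $1$, so it preserves parity. Hence so does $D$.

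\subsection{$L$-space knots}\label{sec:Lknots}

Let $K$ be a knot of genus $g\geq1$ in an $L$-space integer homology sphere. It is an \emph{$L$-space knot} if it has a nontrivial $L$-space surgery. If it has a positive one, then:
\begin{itemize}
\item $\tau(K)=g$;
\item $C(K)$ has one-dimensional homology in every Alexander grading;
\item surgery with integer coefficient $n>0$ is an $L$-space if and only if $n\ge2g-1$.
\end{itemize}
See \cite[Theorem 1.2 and Corollary 1.6]{OSlens} and \cite[Proposition 9.6]{OSrat}. These results are stated for $S^3$, but given (K4) their proofs use only that the ambient homology sphere is an $L$-space. If $K$ has a negative $L$-space surgery, they apply to its mirror, and $\tau(K)=-g$.

We call an integer $n$ \emph{admissible} for $K$ if $K$ is an $L$-space knot and either $n\ge2\tau(K)>0$ or $n\le2\tau(K)<0$. In that case $|n|\ge 2g\ge2$, and $n$-surgery on $K$ is an $L$-space. The first two conditions of Theorem \ref{thm:main} say that each $n_i$ is admissible for $K_i$.

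\section{Proof of the main theorem}

\subsection{Splices as surgeries}

We begin with the standard surgery description.

\begin{lem}\label{lem:surgery}
Let $Y=M_1\cup_T M_2$ be a closed oriented $3$-manifold split along a torus $T$, and let $\alpha\subset T$ be an oriented essential simple closed curve. Let $J_i$ be the core of the Dehn filling $M_i(\alpha)$, oriented so that its meridian is $\alpha$. Then $Y$ is surgery along a longitude of $J_1\#J_2$.

In particular, if $n_2\ne0$ and $K_2^*$ is the dual knot in the $n_2$-surgery on $K_2$, then $Y(n_1,n_2)$ is surgery on $K_1\#K_2^*$ along the longitude of slope $n_1-1/n_2$.
\end{lem}

\begin{proof}
Divide $T$ into two annuli $Q$ and $Q'$ with cores parallel to $\alpha$. Removing the solid torus $Q'\times[-1,1]$ from $Y$ leaves $M_1\cup_Q M_2$. This is the union of two knot exteriors along a meridional annulus, so it is the exterior of $J_1\#J_2$, with meridian $\alpha$. Let $\beta\subset T$ be a curve crossing each annulus once. The meridian $\lambda$ of the removed solid torus runs along $\beta\cap Q'$ on the side of $M_1$ and back along the same arc on the side of $M_2$. It meets $\alpha$ once, so it is a longitude. It is homologous to the copy of $\beta$ in $M_1$ minus the copy of $\beta$ in $M_2$.

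For the splice, take $\alpha=\mu_1$ and $\beta=\lambda_1+n_1\mu_1$. By \eqref{eq:gluing}, $\beta=n_1\alpha$ in $H_1(X_1;\Q)$ and $\beta=\alpha/n_2$ in $H_1(X_2;\Q)$.
\end{proof}

\subsection{Torsion and connected sums}

For a finite-dimensional $\Z_2$-graded vector space $E$, write
\[
[E]=\dim E_{\mathrm{even}}+t\dim E_{\mathrm{odd}}\ \in\ \Z[t]/(t^2-1).
\]
For $x$ in this ring let $|x|$ be its value at $t=1$, so that $(1+t)x=(1+t)|x|$. For a knot $J$ in a rational homology sphere $Z$, define
\[
\delta(J)=\big[\ker\big(U+V\colon H_*(C(J))\to H_*(C(J))\big)\big].
\]
The kernel is finite-dimensional, being finitely generated over $\cR/(U+V)$.

\begin{lem}\label{lem:parity}
If surgery on $J$ along a longitude of positive slope is an $L$-space, then the coefficient of $t$ in $\delta(J)$ is zero.
\end{lem}

\begin{proof}
Suppose that $(U+V)x=0$ for some odd class $x\ne0$. Then $U^2x=V^2x=0$, so both localization maps kill $x$. These maps respect the splitting by pairs $\xi$, so they also kill a nonzero component $x_\xi\in H_*(\Ah_\xi)$ of $x$. Take a cone in Theorem \ref{thm:cone} that contains $\Ah_\xi$. Then $x_\xi\in\ker D_*$. Since the surgery is an $L$-space, $\dim\ker D_*+\dim\coker D_*=1$. So $D_*$ is onto and its kernel has Euler characteristic $-1$. But the source and target of $D$ have Euler characteristics $q-p+1$ and $q-p$, a contradiction.
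\end{proof}

We compute $\delta(J)$ from ranks. For a finite-dimensional $\Z_2$-graded complex $(E,d)$ over a field of characteristic two, put $r(d)=[\im d]$. Then
\begin{align}
[E]&=[H_*(E,d)]+(1+t)\,|r(d)|,\label{eq:nullity}\\
r(d_1\otimes1+1\otimes d_2)&=r(d_1)[E_2]+[E_1]\,r(d_2)-(1+t)\,|r(d_1)|\,|r(d_2)|.\label{eq:tensor}
\end{align}
The first equation is rank--nullity. Both sides of the second are additive in each complex, so it suffices to check it when each is one-dimensional, or two-dimensional and acyclic. It is immediate if either is one-dimensional, and otherwise both sides equal $1+t$.

There are three differentials on $\HFK(J)$ to consider, two of them after extending scalars. They are $\partial_U=\partial|_{V=0}$ over the field $\F(U)$, $\partial_V=\partial|_{U=0}$ over $\F(V)$, and $\Phi+\Psi$ over $\F$. The last one squares to zero by \eqref{eq:commute}.

\begin{lem}\label{lem:ranks}
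$\delta(J)=r(\partial_U)+r(\partial_V)-r(\Phi+\Psi)$.
\end{lem}

\begin{proof}
Put $W=U+V$ and $P=\F[W]$. Then $\cR=P[U]/(U(U+W))$ is free over $P$ with basis $1,U$, so $C(J)$ is a finitely generated free complex over $P$.

Over the fraction field of $P$, the ring $\cR$ splits into two factors, on which $(U,V)=(W,0)$ and $(U,V)=(0,W)$. So over this field the differential has graded rank $r(\partial_U)+r(\partial_V)$. Modulo $W$ we have $U=V$ and $U^2=0$, so the differential is $U(\Phi+\Psi)$, which has graded rank $r(\Phi+\Psi)$. The right side of the lemma is therefore the drop in rank at $W=0$.

By Smith normal form, $C(J)$ is a direct sum, as a $\Z_2$-graded complex over $P$, of copies of $P$ and of complexes $P\xrightarrow{\ \phi\ }P$ with $\phi\ne0$. A summand of the second kind with $\phi(0)=0$ contributes one dimension, in the parity of its target, both to the drop in rank and to the kernel of $W$ on homology. The other summands contribute to neither.
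\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sum}]
Reversing orientations if necessary, we may assume that the slope is positive. For $J_i\subset Z_i$ write
\[
k_i=[\HFK(J_i)],\quad f_i=[\HF(Z_i)],\quad e_i=\tfrac12(|k_i|-|f_i|),\quad c_i=\rank(\Phi_i+\Psi_i),\quad \delta_i=\delta(J_i).
\]
By (K2) and \eqref{eq:nullity}, the differentials $\partial_U$ and $\partial_V$ of $J_i$ both have rank $e_i$. With Lemma \ref{lem:ranks}, this gives
\begin{equation}\label{eq:relations}
k_i=f_i+(1+t)e_i,\qquad 2e_i=|\delta_i|+c_i .
\end{equation}
By (K3), each of the three differentials for $J_1\#J_2$ has the form $d_1\otimes1+1\otimes d_2$, where $d_i$ is the corresponding differential for $J_i$. Lemma \ref{lem:ranks} and \eqref{eq:tensor} therefore give
\[
\delta(J_1\#J_2)=\delta_1k_2+k_1\delta_2-(1+t)(2e_1e_2-c_1c_2).
\]
Eliminating $k_i$ and $e_i$ by \eqref{eq:relations}, we obtain
\begin{equation}\label{eq:key}
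\delta(J_1\#J_2)=\delta_1f_2+f_1\delta_2+(1+t)\,\frac{|\delta_1|\,|\delta_2|+c_1c_2}{2}.
\end{equation}
The three terms on the right have nonnegative coefficients. By Lemma \ref{lem:parity}, the coefficient of $t$ vanishes in each of them. In particular $|\delta_1|\,|\delta_2|=c_1c_2=0$, and we may assume that $\delta_1=0$.

Suppose that neither knot is Floer simple, so that $e_1,e_2>0$. Then $c_1=2e_1>0$, so $c_2=0$, and so $\delta_2\ne0$. Since $f_1\delta_2$ has no $t$ term, $\HF(Z_1)$ lies in a single parity. Thus $|f_1|$ is the Euler characteristic of $\HF(Z_1)$, which is also that of $\HFK(J_1)$. But the homology of $\HFK(J_1)$ with respect to $\Phi_1+\Psi_1$ has dimension
\[
|k_1|-2c_1=|f_1|-2e_1<|f_1|.
\]
This is less than its Euler characteristic, which is impossible.
\end{proof}

\subsection{Floer simple dual knots}

To apply Theorem \ref{thm:sum}, we need to know which dual knots are Floer simple.

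\begin{prop}[cf.\ \cite{Hed,Ras,Eft}]\label{prop:dual}
Let $K$ be a nontrivial knot in an $L$-space integer homology sphere $S$, and let $n\ne0$ be an integer. The dual knot $K^*$ in the $n$-surgery $Z$ on $K$ is Floer simple if and only if $n$ is admissible for $K$.
\end{prop}

\begin{proof}
Let $g$ be the genus of $K$. Both conditions are unchanged if we mirror $K$ and negate $n$, so assume that $n<0$. Then $S$ is surgery on $K^*$ along the longitude $-\mu_K$, whose slope $-1/n$ is positive.

Suppose that $K^*$ is Floer simple, and apply Theorem \ref{thm:cone} to this surgery. Since $S$ has one spin$^c$ structure, a single sequence $(\s_l,s_l)$ contains all the pairs $\xi$. The complexes $\Ah_l$ and $\Bh_l$ have zero differential and equal dimension, so
\[
1=\dim\HF(S)\ge\dim\ker D\ge\dim\Ah_p=\dim\HFK(K^*,\s_p)
\]
for all $p\ll0$. The sequence $\s_l$ is periodic, so every $\HFK(K^*,\s)$ is one-dimensional, and $Z$ is an $L$-space. By Section \ref{sec:Lknots}, $\tau(K)=-g$ and $|n|\ge2g-1$. Moreover, the numbers $s_l$ are distinct, so the cosets $A(\s)$ are distinct. Hence no two generators of $\HFK(K^*)$ have Alexander gradings that differ by an integer. If $|n|=2g-1$, the extreme gradings would differ by $2$, by (K4). So $|n|\ge2g$, and $n$ is admissible.

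Conversely, suppose that $n$ is admissible. Then $Z$ is an $L$-space, and by (K4) the Alexander gradings of $\HFK(K^*)$ differ by less than $2$. So for each $\s$ we can write $\HFK(K^*,\s)=E\oplus E'$, with $E$ and $E'$ in gradings $s$ and $s+1$. For grading reasons the differential of $C(K^*,\s)$ is $U\Phi+V\Psi$, where $\Phi\colon E\to E'$ and $\Psi\colon E'\to E$. The maps $\Phi\Psi$ and $\Psi\Phi$ are equal; the first vanishes on $E$ and the second on $E'$, so both are zero. By (K2), each of $\Phi$ and $\Psi$ has one-dimensional homology. In particular $\Phi\colon E\to E'$ is injective or surjective, and in either case $\Psi=0$. So $E\oplus E'$ is one-dimensional, and $K^*$ is Floer simple.
\end{proof}

\subsection{The \emph{only if} direction}

Theorem \ref{thm:main} is symmetric in the two knots. It is also unchanged by reversing the orientation of the splice, which replaces each $K_i$ by its mirror, suitably oriented, and negates $n_i$ and $\tau(K_i)$. Let $g_i$ be the genus of $K_i$.

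Suppose that $Y(n_1,n_2)$ is an $L$-space. By \eqref{eq:gluing}, the curves $\mu_1$, $\mu_2$ and $\mu_2-\mu_1$ on the splicing torus have surgery coefficients
\[
(\infty,n_2),\qquad(n_1,\infty),\qquad(n_1-1,n_2-1)
\]
with respect to $(K_1,K_2)$. If neither coefficient of a curve is zero, then both fillings along it are rational homology spheres, and Lemma \ref{lem:surgery} and Theorem \ref{thm:sum} show that one of the two cores is Floer simple. The knots $K_i$ are not Floer simple, by (K4). So Proposition \ref{prop:dual} gives the following, for every $L$-space splice:
\begin{itemize}
\item[(a)] if $n_i\ne0$, then $n_i$ is admissible for $K_i$;
\item[(b)] if $n_1\neq1$ and $n_2\ne1$, then $n_i-1$ is admissible for $K_i$ for at least one $i$.
\end{itemize}

By (b), $(n_1,n_2)\ne(0,0)$. Suppose that exactly one framing is zero. By symmetry we may assume that $n_1>0$ and $n_2=0$. By (a), the $n_1$-surgery $Z_1$ on $K_1$ is an $L$-space. By Lemma \ref{lem:surgery}, $Y(n_1,0)$ and $Y(n_1,-1)$ are surgeries on $K_2\#K_1^*\subset Y_2\#Z_1$ along longitudes that differ by a meridian. The surgery exact triangle \cite{OSprop} gives
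\[
\dim\HF(Y(n_1,-1))\le\dim\HF(Y(n_1,0))+\dim\HF(Y_2\#Z_1)=1+n_1 .
\]
Since $|H_1(Y(n_1,-1))|=n_1+1$, this splice is also an $L$-space. That contradicts (a), because $-1$ is never admissible.

So both framings are nonzero, and by (a) both are admissible. If the third condition of the theorem failed, then after mirroring we would have $(n_1,n_2)=(2g_1,2g_2)$. This contradicts (b), because $2g_i-1$ is not admissible for $K_i$. \qed

\subsection{The \emph{if} direction}

Assume the three conditions. After mirroring, $\tau(K_1)>0$, and then
\begin{equation}\label{eq:hyp}
n_1\ge2g_1,\qquad|n_2|\ge2g_2,\qquad(n_1,n_2)\ne(2g_1,2g_2).
\end{equation}
By Lemma \ref{lem:surgery}, $Y(n_1,n_2)$ is surgery on $K_1\#K_2^*$ with slope $\sigma=n_1-1/n_2>0$. By Proposition \ref{prop:dual}, $K_2^*$ is a Floer simple knot in an $L$-space. Thus $C(K_2^*,\s)$ has a single generator $y_\s$, and $C(K_1\#K_2^*,\s)=C(K_1)\otimes y_\s$.

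Fix a spin$^c$ structure $\mathfrak t$ on the splice and consider its mapping cone. The complex $\Ah_l$ is the part of $C(K_1)$ in Alexander grading
\[
m_l=s_l-A(y_{\s_l})\in\Z ,
\]
so its homology is one-dimensional. The generators of $C(K_1)$ have gradings in $[-g_1,g_1]$. Hence inverting $V$ does not change $C(K_1)$ in gradings at least $g_1$, and inverting $U$ does not change it in gradings at most $-g_1$. So $v_l$ is a quasi-isomorphism if $m_l\ge g_1$, and $h_l$ is a quasi-isomorphism if $m_l\le-g_1$.

By (K4) and \eqref{eq:hyp},
\[
m_{l+1}-m_l\ \ge\ n_1-\frac1{n_2}-1-\frac{2g_2-1}{|n_2|}\ \ge\ n_1-2\ \ge\ 2g_1-2 .
\]
The second inequality is strict unless $n_2=2g_2$, and the third is strict unless $n_1=2g_1$. So one of them is strict. Since the $m_l$ are integers, $m_{l+1}-m_l\ge2g_1-1$.

Let $j$ be the least index with $m_j>-g_1$. Then $m_l\le-g_1$ for $l<j$, and $m_l\ge g_1$ for $l>j$. As long as $p<j$, the subcomplex $\Ah_p\to\Bh_{p+1}$ of the cone is acyclic, and dividing by it raises $p$ by one. As long as $q>j$, the subcomplex $\Ah_q\to\Bh_q$ is acyclic, and dividing by it lowers $q$ by one. In the end only $\Ah_j$ remains, so
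\[
\HF(Y(n_1,n_2),\mathfrak t)\cong H_*(\Ah_j)\cong\F .
\]
This holds for every $\mathfrak t$, so $Y(n_1,n_2)$ is an $L$-space. The proof of Theorem \ref{thm:main} is complete. \qed

\section{Future directions}

Lemma \ref{lem:surgery} and Theorem \ref{thm:sum} apply to any torus gluing. They show that if $M_1\cup_TM_2$ is an $L$-space, then for every slope on $T$ other than the two rational longitudes, the core of one of the two fillings is Floer simple. This resembles the criterion of \cite[Theorem 1.14]{HRW}, which for boundary incompressible pieces asks that every slope lie in the interior of the set of $L$-space slopes of one of them. For integer framed splices we needed only three slopes, and we avoided the rational longitudes with one exact triangle.

\begin{question}
Can the full $L$-space gluing theorem be derived from \eqref{eq:key} by a comparably short argument?
\end{question}

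\end{document}
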